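# Minimal Torsion Constraints and Loop Obstructions in Nonrelativistic String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonrelativistic strings in curved spacetime are driven towards relativistic strings by a marginal worldsheet operator, $\lambda\bar\lambda$. This operator is known to be absent at all loops if one of the two longitudinal lightlike vielbeine is hypersurface orthogonal. We show that a codimension-two foliation also protects the theory at all loops, with no restriction on the longitudinal shear. We then show that the one-loop field equations place any background obeying just half of the foliation condition in one of the protected classes. On shell, every nontrivial covariant linear constraint on the intrinsic torsion is therefore sufficient. Finally, we show that the constraint cannot be dropped. We construct an explicit one-loop solution of the bosonic theory whose two-loop correction necessarily turns on $\lambda\bar\lambda$, and we find a similar obstruction for type II strings at order $\alpha'^3$.

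## 1. Introduction

Decoupling limits give access to regimes of string theory and M-theory that are otherwise hard to study. Nonrelativistic (NR) string theory [1, 2] is one of the simplest examples. It has a conventional worldsheet description and a Galilean spectrum, and it is T-dual to the discrete light cone quantization of relativistic strings. Its target space is a torsional string Newton–Cartan geometry, in which two one-forms $\tau$ and $\bar\tau$ couple to worldsheet Lagrange multipliers $\lambda$ and $\bar\lambda$ [3]. These developments are reviewed by Oling and Yan [4].

The theory is nonrelativistic only if the coupling $U$ of the operator $\lambda\bar\lambda$ vanishes. Torsion in $\tau$ and $\bar\tau$ generates this operator at one loop [5–8]. Its absence at all loops was first established for backgrounds with zero torsion [5, 9]. Yan [8] weakened this condition to $\tau\wedge d\tau=0$, or its mirror image. This is the central nonrenormalization result presented in [4], and to our knowledge it has not been improved since (see [10] for a recent discussion).

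Two questions remain. First, the one-loop beta-functional of $U$ already vanishes under a weaker condition, namely that $d\tau$ has no purely transverse part. It is not known whether this is enough at higher loops. Second, it was pointed out in [4, 8] that some solutions of the lowest-order equations might fail to extend to higher orders in $\alpha'$ without a nonzero $U$. We are not aware of any example.

In this paper, we answer both questions. Denote the transverse parts of $d\tau$ and $d\bar\tau$ by $F$ and $\bar F$. Our results hold in sigma model perturbation theory, in the zero-winding sector, and are as follows.

- **A.** The foliation condition $F=\bar F=0$ is preserved under renormalization, and it prevents $\lambda\bar\lambda$ from being generated at any loop order.
- **B.** A solution of the one-loop equations with $F=0$ satisfies, at each point, either $\tau\wedge d\tau=0$ or $\bar F=0$. The beta-functional of $U$ vanishes on it at all loops.
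- **C.** There are one-loop solutions with $U=0$ that admit two-loop corrections, none of which keeps $U=0$. Here we consider corrections that preserve the translation symmetries of the solution. The statement holds in every scheme that is regular at $U=0$.

We set up the sigma model and its torsion constraints in §2, and derive results A and B in §3. In §4, we derive result C and its type II analog, using a family of backgrounds that also illustrates result A. We conclude in §5.

## 2. Nonrelativistic Strings and Torsion

We first fix our conventions and state the properties of perturbation theory that we rely on. We then list the possible constraints on the torsion.

### 2.1. The sigma model and its beta-functionals

In conformal gauge, the action with all marginal couplings is [4, 8]

$$
S=\frac{1}{4\pi\alpha'}\int d^2\sigma\,\Big(\mathcal E_{\mu\nu}\,\partial X^\mu\bar\partial X^\nu+\lambda\,\tau_\mu\bar\partial X^\mu+\bar\lambda\,\bar\tau_\mu\partial X^\mu+U\lambda\bar\lambda\Big), \tag{2.1}
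$$

supplemented by the coupling to the dilaton $\Phi$. The tensor $\mathcal E_{\mu\nu}$ combines the symmetric and antisymmetric couplings. For $U\neq0$, integrating out $\lambda$ and $\bar\lambda$ gives a relativistic sigma model with

$$
\hat G_{\mu\nu}+\hat B_{\mu\nu}=\mathcal E_{\mu\nu}-U^{-1}\bar\tau_\mu\tau_\nu\,. \tag{2.2}
$$

At $U=0$, a vector is called *transverse* if it is annihilated by both $\tau$ and $\bar\tau$. The background is *nondegenerate* if $\tau\wedge\bar\tau\neq0$ and $\mathcal E_{(\mu\nu)}$ is positive definite on transverse vectors. We always assume this. The inverse of the transverse metric is a tensor $E^{\mu\nu}$, whose kernel is spanned by $\tau$ and $\bar\tau$. We write $\alpha^\sharp$ for the vector $E^{\mu\nu}\alpha_\nu$.

We denote the beta-functionals by $\beta^U$, $\beta^\tau_\mu$, and so on. They have two standard properties.

1. *Locality.* At each loop order, they are polynomials in finitely many derivatives of the couplings. The coefficients are smooth functions of the undifferentiated couplings near any nondegenerate background.
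2. *Linear covariance.* They transform like the couplings under translations of $X^\mu$ and constant linear redefinitions of the worldsheet fields, including rescalings of $\lambda,\bar\lambda$ and shifts by multiples of $\partial X^\mu,\bar\partial X^\mu$. They are unaffected by constant shifts of $\Phi$ and $\mathcal E_{[\mu\nu]}$.

Both follow from the Feynman rules. Vertices are Taylor coefficients of the couplings, propagators are obtained by inverting the nondegenerate quadratic action, and linear redefinitions have constant Jacobians. Counterterms and Weyl anomaly coefficients have the same properties. By a *change of scheme* we mean a redefinition of the couplings that has these properties too. In particular, it must be regular at $U=0$, since otherwise the condition $U=0$ would lose its meaning.

### 2.2. Constraints on the intrinsic torsion

After choosing transverse vielbeine, we can decompose

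$$
d\tau=\omega\wedge\tau+K\wedge\bar\tau+F\,,\qquad d\bar\tau=\bar\omega\wedge\bar\tau+\bar K\wedge\tau+\bar F\,. \tag{2.3}
$$

Here, $F,\bar F$ are transverse two-forms. The transverse one-forms $K,\bar K$ measure the shear of the longitudinal metric. The one-forms $\omega,\bar\omega$ are connections for the local rescalings of $\tau$ and $\bar\tau$, which are the longitudinal Lorentz boosts and dilatations. The intrinsic torsion thus consists of $F,\bar F,K,\bar K$; see [11, 12] for general classifications.

Under $(\tau,\bar\tau)\to(c\,\tau,\bar c\,\bar\tau)$, these four tensors scale by $c$, $\bar c$, $c/\bar c$ and $\bar c/c$. Each is irreducible under the transverse orthogonal group. A linear constraint that respects these symmetries must therefore set some of the four to zero. Moreover, a string Galilei boost shifts $K$ by an arbitrary contraction of $F$, so $K=0$ is only invariant if $F=0$. The same holds for $\bar K$ and $\bar F$. Hence *every nontrivial covariant linear torsion constraint implies $F=0$ or $\bar F=0$.*

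Two constraints will be important:

$$
\text{half-integrable:}\quad F=K=0\,,\qquad\qquad \text{foliated:}\quad F=\bar F=0\,. \tag{2.4}
$$

The first is equivalent to $\tau\wedge d\tau=0$ and is the condition of [8]. The second is the Frobenius condition for the transverse distribution. It also arises from Einstein's equations in the $1/c^2$ expansion of string theory [13]. Neither condition implies the other.

## 3. Nonrenormalization from Weaker Torsion Constraints

We now show that both classes in (2.4) are protected at all loops. We then use the one-loop equations to reduce the condition $F=0$ to these two cases.

### 3.1. Foliated backgrounds

Our argument is in the spirit of the boost-weight arguments that exclude quantum corrections to plane waves and related spacetimes [14, 15]. It treats both classes at once, and recovers the result of [8] along the way.

Set $U=0$ and pick any point $P$. By the Frobenius theorem, there are coordinates $(y^A,x^m)$ centered at $P$ with the following properties.

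- In the foliated case, there are two coordinates $y^A$, and $\tau_m=\bar\tau_m=0$. We set $k=1$.
- In the half-integrable case, there is one coordinate $y^A$, and $\tau_m=0$. We set $k=0$.

The nonzero components may depend on all coordinates. Now make the linear redefinition

$$
y^A=\varepsilon\,\tilde y^A,\qquad \lambda=\varepsilon^{-1}\tilde\lambda\,,\qquad \bar\lambda=\varepsilon^{-k}\tilde{\bar\lambda}\,. \tag{3.1}
$$

The new couplings are

$$
\begin{gathered}
\tilde\tau_A=\tau_A\,,\qquad \tilde{\bar\tau}_A=\varepsilon^{1-k}\,\bar\tau_A\,,\qquad \tilde{\bar\tau}_m=\bar\tau_m\,,\qquad \tilde\tau_m=\tilde U=0\,,\qquad\tilde\Phi=\Phi\,,\\
\tilde{\mathcal E}_{mn}=\mathcal E_{mn}\,,\qquad \tilde{\mathcal E}_{Am}=\varepsilon\,\mathcal E_{Am}\,,\qquad \tilde{\mathcal E}_{mA}=\varepsilon\,\mathcal E_{mA}\,,\qquad \tilde{\mathcal E}_{AB}=\varepsilon^2\mathcal E_{AB}\,,
\end{gathered} \tag{3.2}
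$$

with all right-hand sides evaluated at $(\varepsilon\tilde y,x)$. No negative power of $\varepsilon$ appears, so these couplings and all their derivatives converge as $\varepsilon\to0$.

The limit is nondegenerate at $P$. Indeed, the transverse space and its metric are unchanged, and $\tilde\tau\wedge\tilde{\bar\tau}$ remains nonzero. By locality, the beta-functionals of the new couplings at $P$ therefore have finite limits at every loop order.

On the other hand, linear covariance gives

$$
\tilde\beta^U(P)=\varepsilon^{-1-k}\beta^U(P)\,,\qquad \tilde\beta^\tau_m(P)=\varepsilon^{-1}\beta^\tau_m(P)\,,\qquad \tilde\beta^{\bar\tau}_m(P)=\varepsilon^{-k}\beta^{\bar\tau}_m(P)\,. \tag{3.3}
$$

Each beta-functional that multiplies a negative power of $\varepsilon$ must vanish. Since $P$ was arbitrary, we find in the foliated case that

$$
\beta^U=0\,,\qquad \beta^\tau_m=\beta^{\bar\tau}_m=0 \tag{3.4}
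$$

at all loops. In the half-integrable case, we find $\beta^U=\beta^\tau_m=0$.

The same reasoning applies to the counterterms and to changes of scheme. Thus $\lambda\bar\lambda$ is never generated, and neither is any operator that would destroy the foliation. *Foliated backgrounds with arbitrary $K$ and $\bar K$ define a renormalizable sigma model at $U=0$.* This is result A. No field equations were used.

The result has a simple diagrammatic interpretation. Assign charge $+1$ to $\lambda,\bar\lambda$, charge $-1$ to $y^A$, and charge $0$ to $x^m$. In the flat free theory at $P$, propagators join legs of opposite charge. On a foliated background, every vertex has nonpositive charge, since each multiplier is accompanied by a derivative of $y^A$. The external legs of any diagram therefore have nonpositive total charge. This excludes $\lambda\bar\lambda$, $\lambda\bar\partial x^m$ and $\bar\lambda\partial x^m$.

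### 3.2. The one-loop equations

We need two components of the one-loop equations, which are obtained by setting $U=0$ in the relativistic ones [7, 8]. Generalized geometry is convenient for this purpose, since the generalized metric is regular at $U=0$ [16, 17].

Equip $T\oplus T^*$ with the projection $\pi$ onto $T$, and with the pairing and bracket

$$
\langle v+\alpha,w+\gamma\rangle=\alpha(w)+\gamma(v)\,,\qquad [v+\alpha,w+\gamma]=[v,w]+\mathcal L_v\gamma-\iota_w d\alpha\,. \tag{3.5}
$$

The action (2.1) defines two complementary orthogonal subbundles,

$$
\begin{aligned}
V_+&=\{\,v+\mathcal E(v,\cdot)+\lambda\tau\;:\;\bar\tau(v)+U\lambda=0\,\}\,,\\
V_-&=\{\,w-\mathcal E(\cdot,w)-\bar\lambda\bar\tau\;:\;\tau(w)+U\bar\lambda=0\,\}\,,
\end{aligned} \tag{3.6}
$$

where $\lambda,\bar\lambda$ are now real parameters. They depend smoothly on $U$, and $V_+$ is the graph of (2.2) when $U\neq0$. We denote the projections onto $V_\pm$ by subscripts.

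The one-loop equations for the metric and $B$-field state that the generalized Ricci tensor vanishes. For sections $a$ of $V_+$ and $b$ of $V_-$, this tensor is [18, §3]

$$
\mathcal R(a,b)=\operatorname{div}[b,a]_+-\pi(b)\cdot\operatorname{div}a-\operatorname{Tr}_{V_+}\big[[\,\cdot\,,b]_-,a\big]_+\,. \tag{3.7}
$$

Here $\operatorname{div}a$ is the divergence of the vector $\pi a$ with respect to the duality-invariant dilaton density. The map $e\mapsto[e,b]_-$ on $V_+$ is linear over functions.

At $U=0$, we have

$$
\tau\in V_+\,,\qquad\bar\tau\in V_-\,,\qquad \pi V_+=\ker\bar\tau\,,\qquad \pi V_-=\ker\tau\,. \tag{3.8}
$$

Let $e_c$ and $e^c$ be dual frames of $V_+$. Decomposing a one-form $\alpha$ using (3.6) gives

$$
\pi\alpha_+=-\pi\alpha_-=\tfrac12\alpha^\sharp,\qquad \sum_c\alpha(\pi e^c)\,e_c=\alpha_+\,,\qquad \sum_c(\pi e_c)^\mu(\pi e^c)^\nu=\tfrac12E^{\mu\nu}. \tag{3.9}
$$

We now set $a=\tau$ in (3.7). We have $\operatorname{div}\tau=0$, and $[b,\tau]=\iota_{\pi b}d\tau$ for any section $b$ of $V_-$. Therefore,

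$$
\mathcal R(\tau,b)=\operatorname{div}(\iota_{\pi b}d\tau)_+-\sum_c d\tau\big(\pi[e_c,b]_-\,,\pi e^c\big)\,. \tag{3.10}
$$

For $b=\bar\tau$, the first term vanishes, and $[e_c,\bar\tau]=\iota_{\pi e_c}d\bar\tau$. Using (3.9), we obtain

$$
\mathcal R(\tau,\bar\tau)=-\tfrac14F_{ij}\bar F^{ij}, \tag{3.11}
$$

where $i,j$ are transverse indices. This reproduces the known one-loop beta-functional of $U$, up to normalization. In §4.1 of [4], its vanishing is taken to imply $F=0$ or $\bar F=0$. In fact it only requires the two forms to be orthogonal, which will be essential in §4.

### 3.3. Half of the foliation condition

Suppose now that $F=0$, so that $d\tau=\omega\wedge\tau+K\wedge\bar\tau$. Choose $b$ such that $w=\pi b$ is transverse. Then

$$
[b,\tau]=-[\tau,b]=\iota_wd\tau=\omega(w)\,\tau+K(w)\,\bar\tau\,. \tag{3.12}
$$

By (3.8), the $V_+$ and $V_-$ parts of this expression are both one-forms, and so are annihilated by $\pi$. The divergence in (3.10) thus vanishes.

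In the remaining sum, the first argument of $d\tau$ lies in $\ker\tau$ and the second lies in $\ker\bar\tau$. With the second identity in (3.9), this gives

$$
\mathcal R(\tau,b)=-\omega\big(\pi[\tau,b]_-\big)+\bar\tau\big(\pi[K_+,b]_-\big)\,. \tag{3.13}
$$

The first term vanishes by (3.12). Since $\bar\tau\in V_-$, the second equals $\langle\bar\tau,[K_+,b]\rangle=\bar\tau([\tfrac12K^\sharp,w])$. Both vectors in this bracket are transverse, so

$$
\mathcal R(\tau,b)=-\tfrac12\,\bar F(K^\sharp,w)\,. \tag{3.14}
$$

The field equations therefore require $\iota_{K^\sharp}\bar F=0$.

In addition, the purely transverse part of the identity $d^2\tau=0$ is $K\wedge\bar F=0$. Contracting it with $K^\sharp$ and using the field equation, we find

$$
0=\iota_{K^\sharp}(K\wedge\bar F)=|K|^2\,\bar F\,. \tag{3.15}
$$

The transverse metric is positive definite, so at each point either $K=0$ or $\bar F=0$.

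If the background is real analytic and connected, one of these alternatives holds everywhere. The background is then half-integrable or foliated. If it is only smooth, it is foliated on the open set where $K\neq0$, and half-integrable on the interior of the complement. The union of these two sets is dense. By §3.1 and continuity, in either case

$$
F=0\ \text{ and the one-loop equations}\quad\Longrightarrow\quad\beta^U=0\ \text{ at all loops}. \tag{3.16}
$$

Exchanging the two worldsheet chiralities gives the same conclusion for $\bar F=0$. This is result B. By §2.2, it covers every nontrivial covariant linear torsion constraint.

## 4. Obstructions from Higher Loops

It remains to consider backgrounds in which $F$ and $\bar F$ are both nonzero. We construct a family of such solutions and determine their corrections.

### 4.1. A family of one-loop solutions

We use the fact that T-duality can map relativistic backgrounds to non-Riemannian ones [16, 19]. Consider the bosonic string with coordinates $r>0$ and $X_a$, $a=0,\dots,24$, and Lagrangian

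$$
\mathcal L=\partial r\,\bar\partial r+\Lambda^a\bar\partial X_a-\bar\Lambda^a\partial X_a+\mathcal U_{ab}(r)\,\Lambda^a\bar\Lambda^b,\qquad \mathcal U=G+B\,. \tag{4.1}
$$

Here $G$ is symmetric with Lorentzian signature, and $B$ is antisymmetric. If $\mathcal U$ is invertible, integrating out $\Lambda,\bar\Lambda$ gives the T-dual of the background $(G,B)$ along all $X_a$.

Instead, we integrate out only the components with $a\geq1$. This is always possible if $G$ is positive definite on that block. The result has the form (2.1), with

$$
U=\frac{\det\mathcal U}{\det\,(\mathcal U_{ab})_{a,b\geq1}}\,. \tag{4.2}
$$

The theory is thus nonrelativistic precisely when $\det\mathcal U=0$. In that case, $\tau$ and $\bar\tau$ are given by the left and right null vectors of $\mathcal U$. The tensor $E^{\mu\nu}$ has $E^{rr}=1$ and equals $G-BG^{-1}B$ in the remaining directions.

We take $\mathcal U$ to be the identity for $a,b\geq4$. In the first four directions, we set

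$$
\mathcal U=\begin{pmatrix}-x_0&1&\sqrt2&0\\-1&x_1&0&\sqrt2\\-\sqrt2&0&x_2&1\\0&-\sqrt2&-1&x_3\end{pmatrix},\qquad x_a=e^{2\theta_a(r)}. \tag{4.3}
$$

Its determinant is

$$
\det\mathcal U=(1-x_0x_1)(1+x_2x_3)+2\,(x_1x_3-x_0x_2)\,. \tag{4.4}
$$

Since $B$ is constant, the one-loop equations are solved by the dilatonic Kasner background [20],

$$
\theta_a=p_a\log r\,,\qquad e^{-\varphi}=r\,,\qquad \sum_a p_a^2=1\,, \tag{4.5}
$$

where $e^{-\varphi}$ is the duality-invariant dilaton density. We choose

$$
(p_0,p_1,p_2,p_3)=(q,\,-q,\,s-q,\,s+q)\,,\qquad 4q^2+2s^2=1\,. \tag{4.6}
$$

With $t=r^{2q}$ and $u=r^{2s}$, we have $(x_0,x_1,x_2,x_3)=(t,1/t,u/t,ut)$. Both terms in (4.4) vanish for all $r$, so this is a one-loop solution of NR string theory.

The null vectors of (4.3) give $\tau=\tau^0+\tau^1$ and $\bar\tau=\tau^0-\tau^1$, where

$$
\tau^0=(1+u)\,dX_0+\sqrt2\,dX_3\,,\qquad \tau^1=t\,\big[(1-u)\,dX_1-\sqrt2\,dX_2\big]\,. \tag{4.7}
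$$

On transverse vectors, the torsion is

$$
F=\frac{2su}{r}\,dr\wedge(dX_0-t\,dX_1)\,,\qquad \bar F=\frac{2su}{r}\,dr\wedge(dX_0+t\,dX_1)\,. \tag{4.8}
$$

With respect to $G-BG^{-1}B$, the one-forms $dX_0\mp t\,dX_1$ are orthogonal, and each has norm squared $4t/u$. For $s\neq0$, both $F$ and $\bar F$ are therefore nonzero, while $F_{ij}\bar F^{ij}=0$ as required by (3.11).

### 4.2. The two-loop correction

As in the setting where the question was posed [4, 8], we obtain the higher-order NR equations by putting $U=0$ in the equations of the full theory. This requires suitable variables, since the usual metric form of the four-derivative action is singular in the NR limit [21]. We use the duality-covariant variables

$$
\mathcal S=\begin{pmatrix}BG^{-1}&G-BG^{-1}B\\G^{-1}&-G^{-1}B\end{pmatrix} \tag{4.9}
$$

and $\varphi$, together with a lapse function $n$ and the derivative $\mathcal D=n^{-1}\partial_r$.

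For backgrounds that depend on one coordinate, the tree-level effective action can be brought to the form [22, 23]

$$
I=\int dr\,n\,e^{-\varphi}\Big[(\mathcal D\varphi)^2+\tfrac18\operatorname{tr}(\mathcal D\mathcal S)^2+\alpha'c_2\operatorname{tr}(\mathcal D\mathcal S)^4+\cdots\Big]. \tag{4.10}
$$

All higher terms are polynomials in traces of even powers of $\mathcal D\mathcal S$ [23]. For the bosonic string $c_2=1/64$ [23, 24], though we only need $c_2\neq0$. We have continued these results from a timelike to a spacelike coordinate. The resulting equations are regular at $\det\mathcal U=0$, and other schemes will be discussed in §4.3.

We first find a particular solution; corrections to Kasner backgrounds have also been studied in [25]. A constant $B$ can be removed by a symmetry of (4.10). Diagonal $G$ is then a consistent truncation, by invariance under coordinate reflections. Writing $\kappa=32c_2$ and denoting $r$-derivatives by primes, the Lagrangian at $n=1$ is

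$$
e^{-\varphi}\Big(\varphi'^2-\sum_a\theta_a'^2+\kappa\alpha'\sum_a\theta_a'^4\Big)\,. \tag{4.11}
$$

The equations of $\theta_a$ and $n$ are

$$
e^{-\varphi}\big(\theta_a'-2\kappa\alpha'\theta_a'^3\big)=p_a\,,\qquad \varphi'^2=\sum_a\theta_a'^2-3\kappa\alpha'\sum_a\theta_a'^4\,. \tag{4.12}
$$

The equation of $\varphi$ follows from these by reparametrization invariance. To first order in $\alpha'$, a solution is

$$
e^{-\varphi}=r-\frac{\kappa\alpha'P_4}{2r}\,,\qquad \theta_a=p_a\log r-\frac{\kappa\alpha'}{r^2}\Big(p_a^3+\tfrac14P_4\,p_a\Big)\,,\qquad P_4=\sum_ap_a^4\,. \tag{4.13}
$$

The relation $x_0x_1=1$ survives, since $p_1=-p_0$. The relation $x_1x_3=x_0x_2$ does not survive, since

$$
p_1+p_3-p_0-p_2=0\,,\qquad p_1^3+p_3^3-p_0^3-p_2^3=6qs^2\,. \tag{4.14}
$$

Substituting into (4.4), we find

$$
\det\mathcal U=-24\,\kappa\alpha'\,qs^2\,r^{2s-2}+O(\alpha'^2)\,. \tag{4.15}
$$

We must now check that no other choice of correction cancels this term. Consider an arbitrary correction that is independent of the $X_a$. Components mixing $r$ with $X_a$ can be removed by $r$-dependent coordinate shifts and $B$-field gauge transformations, and we can set $n=1$ by reparametrizing $r$. None of these operations affects whether $U$ vanishes.

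The correction then differs from (4.13) by a solution of the linearized one-loop equations. For general $\mathcal S$, the one-loop equations imply $(e^{-\varphi}\mathcal S\mathcal S')'=0$ and $(e^{-\varphi})''=0$. Near our background, their general solution is

$$
e^{-\varphi}=C\,(r-r_0)\,,\qquad \mathcal S=\mathcal S_0\exp\big[Q\log(r-r_0)\big]\,, \tag{4.16}
$$

with constant $C$, $r_0$, $\mathcal S_0$ and $Q$. The linearized solutions are obtained by varying these constants.

On our background, $r_0=0$, and $Q$ is diagonalizable with eigenvalues $\pm2p_a$. The variation of the exponential is

$$
\delta e^{QL}=\int_0^L d\ell\;e^{(L-\ell)Q}\,\delta Q\;e^{\ell Q},\qquad L=\log r\,. \tag{4.17}
$$

Every entry of $\delta\mathcal S$ is therefore a linear combination of

$$
r^{2m},\qquad r^{2m}\log r\,,\qquad r^{2m-1},\qquad m\in\mathbb Zq+\mathbb Zs\,. \tag{4.18}
$$

The entries of $G$ and $G^{-1}$ and the cofactors of $\mathcal U$ are Laurent polynomials in $t$ and $u$. It follows that $\delta\det\mathcal U$ also lies in the span of (4.18).

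Distinct functions $r^\nu$ and $r^\nu\log r$ are linearly independent on any interval. The function $r^{2s-2}$ can thus lie in this span only if $1$ or $\tfrac12$ belongs to $\mathbb Zq+\mathbb Zs$. Consequently, *if $qs\neq0$ and $1\notin\mathbb Zq+\mathbb Zs$, every such two-loop correction has $U\neq0$.*

This excludes only countably many points of the ellipse (4.6). An explicit obstructed solution is

$$
q=s=\frac1{\sqrt6}\,,\qquad (p_0,p_1,p_2,p_3)=\frac{1}{\sqrt6}\,(1,-1,0,2)\,. \tag{4.19}
$$

The corrected background (4.13) exists, but it describes relativistic strings. The conclusion holds on any interval of $r$, and in particular in the weakly curved region $r^2\gg\alpha'$.

### 4.3. Independence of the scheme

A change of scheme shifts $U$ by $\alpha'\Delta U$, where $\Delta U$ contains two derivatives. At this order, we can evaluate $\Delta U$ on the one-loop solution, where $U$ vanishes identically. We now show that $\Delta U$ then vanishes too.

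Fix a value of $r$. By linear covariance, we can choose coordinates $(y,\bar y,x^i)$ in place of the $X_a$ such that, at this value,

$$
\tau=dy\,,\qquad\bar\tau=d\bar y\,,\qquad\mathcal E=dr\otimes dr+\delta_{ij}\,dx^i\otimes dx^j\,. \tag{4.20}
$$

These data are invariant under orthogonal transformations of the $x^i$. They are also invariant under opposite rescalings of $y$ and $\lambda$, and independently of $\bar y$ and $\bar\lambda$.

Each coupling carries two corresponding charges. The first is the number of $\lambda$'s in its operator minus the number of $y$'s, and the second is the barred analog. The charges of $U$ are $(1,1)$, those of $\tau_i$ are $(1,0)$, and those of $\bar\tau_i$ are $(0,1)$. For every other coupling, the two charges have a nonpositive sum.

The expression $\Delta U$ is linear in second derivatives or quadratic in first derivatives, and it must have charges $(1,1)$. Since $U'=U''=0$, only $\tau_i'\,\bar\tau_j'$ is available. Rotational invariance then gives

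$$
\Delta U\propto\delta^{ij}\,\tau_i'\,\bar\tau_j'\propto F_{ij}\bar F^{ij}=0\,. \tag{4.21}
$$

The obstruction is therefore the same in every scheme. This completes the derivation of result C.

### 4.4. Solutions to all orders

The members of (4.6) with $qs=0$ behave differently. On diagonal backgrounds, the all-order action (4.10) is invariant under permutations and sign changes of the $\theta_a$. The two ansätze

$$
(\theta_0,\theta_1,\theta_2,\theta_3)=(\vartheta,-\vartheta,-\vartheta,\vartheta)\qquad\text{and}\qquad(0,0,\vartheta,\vartheta) \tag{4.22}
$$

are fixed loci of such symmetries, so they are consistent truncations. The analogs of (4.12) determine $\vartheta$ and $\varphi$ recursively as formal series in $\alpha'/r^2$. In both cases, (4.4) vanishes for any function $\vartheta$. Both therefore give solutions with $U=0$ to all orders in the duality-covariant scheme.

The first ansatz corresponds to $s=0$. From (4.7), its leading-order torsion is

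$$
F=\bar F=0\,,\qquad K=\bar K=-\frac{q\,dr}{r}\,,\qquad q=\pm\tfrac12\,. \tag{4.23}
$$

It is foliated, but neither $\tau$ nor $\bar\tau$ is hypersurface orthogonal. The class in result A thus contains solutions that are not covered by earlier nonrenormalization theorems.

The second ansatz corresponds to $q=0$, and both $F$ and $\bar F$ are nonzero. An individual solution can therefore remain nonrelativistic without obeying any linear torsion constraint.

### 4.5. Type II strings

In the NS-NS sector of type II string theory, the first correction to (4.10) appears at order $\alpha'^3$. It is a combination of $\operatorname{tr}(\mathcal D\mathcal S)^8$ and $[\operatorname{tr}(\mathcal D\mathcal S)^4]^2$, with nonzero coefficients proportional to $\zeta(3)$ [24]. The last term in (4.11) is replaced by

$$
\alpha'^3\Big[k_1\sum_a\theta_a'^8+k_2\Big(\sum_a\theta_a'^4\Big)^2\Big]\,,\qquad (k_1,k_2)\neq(0,0)\,. \tag{4.24}
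$$

We now take $a=0,\dots,8$, and give the direction $X_4$ an exponent $p$, so that $4q^2+2s^2+p^2=1$. Up to a term proportional to $p_a$, the correction to $\theta_a$ is $-\tfrac23\alpha'^3(k_1p_a^7+k_2P_4\,p_a^3)/r^6$. This gives

$$
\det\mathcal U=-\tfrac{16}{3}\,\alpha'^3N\,r^{2s+2p-6},\qquad N=qs^2\big[7k_1(s^4+5s^2q^2+3q^4)+3k_2P_4\big]\,. \tag{4.25}
$$

At this order, a change of scheme can shift $U$ on a given solution. However, it cannot remove (4.25) on the whole family. Consider any redefinition that is polynomial in derivatives, with coefficients that are rational in $\mathcal S$ and regular on our backgrounds. It shifts $U$ by $\sum_j\alpha'^j\Delta_jU$, where $\Delta_jU$ has $2j$ derivatives.

For almost all exponents, $1,q,s,p$ are linearly independent over the rationals. Then $r$ is algebraically independent of $t$, $u$, $r^{2p}$ and $\log r$, so we can separate terms by their explicit power of $r$.

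The general $r$-dependent correction is obtained by also giving $\alpha'$-dependence to the constants in (4.16). Each power of $\alpha'$ from these constants brings at most one power of $1/r$. At order $\alpha'^3$, their contribution to $U$ therefore has at most three powers of $1/r$, while $\Delta_1U$ and $\Delta_2U$ contribute at most five. The term with $r^{-6}$ comes only from (4.25) and from $\Delta_3U$ evaluated on the leading solution. For the redefined $U$ to vanish, these two contributions must cancel.

At $r=1$, the matrix $\mathcal S$ is independent of the exponents, and $\Delta_3U$ is a polynomial of degree at most six in $(q,s,p)$. In contrast, $N$ is homogeneous of degree seven. Suppose that they cancelled on a set of positive measure on the ellipsoid. The resulting polynomial would be divisible by $4q^2+2s^2+p^2-1$, so its top-degree part $N$ would be divisible by $4q^2+2s^2+p^2$. But substituting $p^2=-4q^2-2s^2$ gives

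$$
N=qs^2\big[7k_1(s^4+5s^2q^2+3q^4)+3k_2(6s^4+28s^2q^2+20q^4)\big]\,. \tag{4.26}
$$

This is not identically zero, because the two quartics are linearly independent. Hence *in any such scheme, almost every member of the family fails to extend through order $\alpha'^3$ with $U=0$*, for corrections that depend only on $r$.

## 5. Outlook

We have determined which covariant linear torsion constraints protect NR string theory from the $\lambda\bar\lambda$ deformation on shell. Every nontrivial one does, since the one-loop equations reduce it to a half-integrable or foliated background. The foliated class is also protected off shell, and it allows both longitudinal shears to be nonzero. In the absence of a constraint, the obstruction anticipated in [4, 8] occurs at two loops for the bosonic string, and at order $\alpha'^3$ for type II strings.

Results A and B show that the equation for $U$ holds identically within the protected classes, and that renormalization does not lead out of them. They do not guarantee that the remaining corrected equations can always be solved. As in relativistic string theory, that can depend on global properties of the background. Similarly, we have only established the obstructions for corrections that preserve the translation symmetries.

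It would be interesting to characterize all unobstructed solutions with $F$ and $\bar F$ both nonzero. The two-loop obstruction (4.15) suggests a hierarchy of nonlinear conditions, beginning with $F_{ij}\bar F^{ij}=0$. It also remains to include Ramond–Ramond fields and to decide whether foliated backgrounds with nonzero shear can preserve supersymmetry, which would be relevant for NR holography.
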